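\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Cl}{Cl}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\astT}{(\ast)_T}
\newcommand{\al}{\overline{\boldsymbol{\alpha}}}
\newcommand{\be}{\overline{\boldsymbol{\beta}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The star class group of a pullback]
{A SHORT PROOF OF THE SPLITTING OF THE STAR CLASS GROUP OF A PULLBACK}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13C20, 13A15, 13G05}
\keywords{Class group, star operation, pullback, conductor}

\begin{abstract}
Let $M\neq 0$ be a maximal ideal of a domain $T$, and let $R$ be the
preimage of a proper subring $D$ of $T/M$ under the projection $\varphi$.
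Under a condition on the units of $T$, Fontana and Park proved that
$0\to\Cl^{\ast_\varphi}(D)\to\Cl^\ast(R)\to\Cl^{\astT}(T)\to 0$
is split exact when $\ast$ is a star operation of finite type on $R$ and
$T/M$ is the quotient field of $D$. We prove this directly from the
definitions: on ideals not contained in $M$, the map
$I\mapsto(\varphi(I),IT)$ is a monoid isomorphism that commutes with the
star operations. The argument works for every star operation and needs no
assumption on the quotient field of $D$.
\end{abstract}

\maketitle

\section{Introduction and background results}

The Picard group of a domain and the divisor class group of a Krull domain
are both instances of the class group attached to a star operation, whose
general theory is due to D.~F.~Anderson \cite{a}. Pullbacks supply many
of the examples in which these groups can be computed. For the $t$--class
group, such computations were made by Anderson and Ryckaert \cite{ar},
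Fontana and Gabelli \cite{fg}, and Anderson and Chang \cite{ac}. Fontana
and Park \cite{fp2} then treated general star operations. We keep their
setting and notation.

\smallskip
\noindent$(\square)$ {\sl Let $M$ be a nonzero maximal ideal of an integral
domain $T$, and let $\varphi:T\to k:=T/M$ be the quotient map. Fix a subring
$D\subsetneq k$ and put $R:=\varphi^{-1}(D)$:}
\[
\begin{array}{ccc}
R&\longrightarrow&D\\
\Big\downarrow&&\Big\downarrow\\
T&\stackrel{\varphi}{\longrightarrow}&k.
\end{array}
\]
The diagram has type $(\square^+)$ if $k$ is the quotient field of $D$.
Write $\U(A)$ for the unit group of a ring $A$, and $k^\bullet:=\U(k)$. The
condition on units in \cite{fp2} is that $\U(T)\to k^\bullet/\U(D)$ be
onto, that is,
\begin{equation}\tag{U}\label{U}
k^\bullet=\varphi(\U(T))\,\U(D).
\end{equation}
A star operation $\ast$ on $R$ induces star operations $\ast_\varphi$ on $D$
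and $\astT$ on $T$, recalled below. The main theorem of Fontana and Park
\cite[Theorem 2.17]{fp2} states that, for a diagram of type $(\square^+)$
satisfying \eqref{U} and for $\ast$ of finite type, the maps
$\al[J]:=[\varphi^{-1}(J)]$ and $\be[H]:=[HT]$ give a split exact sequence
\begin{equation}\label{seq}
0\longrightarrow\Cl^{\ast_\varphi}(D)\stackrel{\al}{\longrightarrow}
\Cl^\ast(R)\stackrel{\be}{\longrightarrow}\Cl^{\astT}(T)\longrightarrow 0.
\end{equation}

Most of their work goes into the surjectivity of $\be$. Using the flatness
of $T$ over $R$, they compare the maximal star ideals of the two rings and
deduce that extension to $T$ commutes with passage to the associated stable
operation. A theorem of Anderson and Cook \cite{ack} then reduces the
problem to stable operations, where they apply the factorization of
$t$--ideals from \cite{ac} and check invertibility prime by prime. The map
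$\al$ and its retraction rest on further results of \cite{fg}. Direct
arguments for special cases appear in \cite[Section 3]{afz} and
\cite[Proposition 7.3]{s}; we know of no other proof of the full theorem.

Our purpose is to derive \eqref{seq} from the axioms of a star operation
(Theorem~\ref{main}). If an ideal $I$ of $R$ is not contained in $M$, then
$1=e+m$ with $e\in IT$ and $m\in M$. The identity $x=ex+mx$ shows that $I$ is
determined by the pair $(\varphi(I),IT)$, and that $I^\ast$ can be computed
one component at a time. Passing to classes, we obtain exactness and the
splitting together. We use no flatness, localization, stable operations or
$t$--ideals, and the proof depends on no quoted result. It also shows that
two of the hypotheses can be dropped: $\ast$ need not be of finite type, and
$(\square^+)$ can be weakened to $(\square)$.

Several ingredients have antecedents. Representing a class by an ideal not
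contained in $M$, and then applying $\varphi$, is the device of
\cite[Lemma 2.2]{fg}, also used in \cite{fp2}. Lemma~\ref{key}(3) below is a
form of the factorization of elements in \cite[Lemma 3.1]{ac}, and the
closest precedent for the rest of that lemma is the factorization of
$t$--ideals in \cite[Theorem 2.2]{ac}. Decomposing a class group by first
decomposing a monoid of ideals is the method of \cite{aaz}, and comaximal
factorizations are applied to arbitrary star operations in \cite{s}.
Finally, working with ideals prime to the conductor is classical for orders
in number fields.

\medskip
\centerline{* * * * *}
\medskip

Let $A$ be a domain with quotient field $Q$, and let $\F(A)$ be its set of
nonzero fractional ideals. Put $(E:F):=\{x\in Q\mid xF\subseteq E\}$ and
$E^{-1}:=(A:E)$. A \emph{star operation} on $A$ is a closure operation
$E\mapsto E^\star$ on $\F(A)$ (extensive, order preserving and idempotent)
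with $A^\star=A$ and $(xE)^\star=xE^\star$ for $0\ne x\in Q$. An example is
$E^{v_A}:=(A:(A:E))$. We shall repeatedly use the immediate consequence
\begin{equation}\label{rule}
xE\subseteq F\ \Longrightarrow\ xE^\star\subseteq F^\star
\qquad(x\in Q,\ E,F\in\F(A)).
\end{equation}

We call $E$ a \emph{$\star$--ideal} if $E=E^\star$, and write $[E]$ for its
class modulo multiplication by nonzero elements of $Q$. These classes form a
monoid under $[E][F]:=[(EF)^\star]$. The class $[E]$ is a unit exactly when
$E$ is \emph{$\star$--invertible}, i.e., $(EE^{-1})^\star=A$, because
$(EF)^\star=xA$ forces $x^{-1}F\subseteq E^{-1}$. The group of units is thus
the \emph{star class group} $\Cl^\star(A)$.

In $(\square)$, the rings $R$ and $T$ share the nonzero ideal $M$. Hence they
have the same quotient field, and $\F(T)\subseteq\F(R)$. Let $L\subseteq k$
be the quotient field of $D$. Given a star operation $\ast$ on $R$, Fontana
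and Park \cite{fp1,fp2} define, for $F\in\F(D)$ and $E\in\F(T)$,
\begin{align}
F^{\ast_\varphi}&:=\bigcap\bigl\{\,y\,\varphi\bigl((\varphi^{-1}(y^{-1}F))^\ast\bigr)
\bigm| y\in L,\ F\subseteq yD\,\bigr\},\label{defD}\\
E^{\astT}&:=E^\ast\cap(T:(T:E)).\label{defT}
\end{align}
That these are star operations is formal. In \eqref{defD}, the map
$J\mapsto\varphi((\varphi^{-1}(J))^\ast)$ is a closure operation on the
nonzero integral ideals of $D$. So replacing $F$ by $F^{\ast_\varphi}$
changes neither the admissible $y$ nor the corresponding terms. This gives
idempotence, and the other axioms are clear. In \eqref{defT}, $E^\ast$ is a
$T$--module by \eqref{rule}, so we are intersecting two closure operations
on $\F(T)$. Both commute with scalars, and the second fixes $T$.

In particular, $M^\ast$ is an ideal of $T$ with
$M\subseteq M^\ast\subseteq R\subsetneq T$. By maximality,
\begin{equation}\label{M}
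M^\ast=M,\qquad\text{and hence}\qquad M^{\astT}=M.
\end{equation}

\section{Main results}

Throughout, we fix a diagram $(\square)$ and an arbitrary star operation
$\ast$ on $R$. To treat the three rings at once, let $(A,\star,P)$ stand for
any of
\[
(R,\ast,M),\qquad (D,\ast_\varphi,0),\qquad (T,\astT,M).
\]
In each case $P$ is a prime ideal of $A$, and by \eqref{M} it is zero or a
$\star$--ideal. Let $\I(A)$ be the monoid of integral ideals of $A$ not
contained in $P$, under the ordinary product. Let $\C(A)$ be the monoid of
classes of the $\star$--ideals in $\I(A)$.

\begin{lemma}\label{move}
With this notation:
\begin{enumerate}
\item $\Cl^\star(A)$ is the group of units of $\C(A)$.
\item Two $\star$--ideals $I,I'\in\I(A)$ have the same class if and only if
$aI=a'I'$ for some $a,a'\in A\setminus P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It is enough to show that $\Cl^\star(A)\subseteq\C(A)$. If
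$(HH^{-1})^\star=A$, then $HH^{-1}\not\subseteq P$, so $xH\in\I(A)$ for some
$x\in H^{-1}$.

(2) Suppose $I=xI'$. Pick $a\in I'\setminus P$ and put $a':=ax\in I$. Then
$a'I'=aI\not\subseteq P$, so $a'\notin P$. The converse is trivial.
\end{proof}

The next lemma contains all that we need to know about the pullback.

\begin{lemma}\label{key}
Define $\Phi:\I(R)\to\I(D)\times\I(T)$ by $\Phi(I):=(\varphi(I),IT)$.
\begin{enumerate}
\item $\Phi$ is an isomorphism of monoids, and $\Phi(\varphi^{-1}(J))=(J,T)$
for $J\in\I(D)$.
\item $\Phi(I^\ast)=\bigl(\varphi(I)^{\ast_\varphi},(IT)^{\astT}\bigr)$ for
$I\in\I(R)$. Consequently, $I$ is a $\ast$--ideal if and only if
$\varphi(I)$ is a $\ast_\varphi$--ideal and $IT$ is a $\astT$--ideal.
\item If \eqref{U} holds, then for $0\neq d\in D$ and $s\in T\setminus M$
there is $r\in R\setminus M$ with $\Phi(rR)=(dD,sT)$.
\end{enumerate}
\end{lemma}

\begin{proof}
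Let $I\in\I(R)$. As $M$ is maximal in $T$, we can write $1=e+m$ with
$e\in IT$ and $m\in M$. Since $e=1-m\in R$ and $ITM=IM\subseteq I$, we have
\begin{equation}\label{em}
e(I+M)\subseteq I,\qquad m(IT)\subseteq I,
\end{equation}
and therefore, by \eqref{rule},
\begin{equation}\label{emstar}
e(I+M)^\ast\subseteq I^\ast,\qquad m(IT)^\ast\subseteq I^\ast.
\end{equation}

(1) Clearly $\Phi$ is a homomorphism. If $x\in(I+M)\cap IT$, then
$x=ex+mx\in I$ by \eqref{em}. Thus $I=\varphi^{-1}(\varphi(I))\cap IT$, and
$\Phi$ is injective.

Let $J\in\I(D)$ and $E\in\I(T)$. Since $\varphi^{-1}(J)\supsetneq M$, we have
$\Phi(\varphi^{-1}(J))=(J,T)$. Since $E+M=T$, there is $f\in E$ with
$\varphi(f)=1$. Then $f\in E\cap R$ and $(1-f)E\subseteq E\cap M$, so
$E\subseteq fT+(1-f)E\subseteq(E\cap R)T$. Hence $\Phi(E\cap R)=(D,E)$. The
image of $\Phi$ therefore contains $(J,T)(D,E)=(J,E)$.

(2) For the first component, take $y=1$ in \eqref{defD}. Since
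$\varphi(e)=1$, \eqref{emstar} gives
\[
\varphi(I)^{\ast_\varphi}\subseteq\varphi\bigl((I+M)^\ast\bigr)
=\varphi\bigl(e(I+M)^\ast\bigr)\subseteq\varphi(I^\ast).
\]
Conversely, let $\varphi(I)\subseteq yD$ with $y\in L$, and put
$B:=\varphi^{-1}(y^{-1}\varphi(I))$. Choose $z\in T$ with
$\varphi(z)=y^{-1}$. Then $zI\subseteq B$, so $zI^\ast\subseteq B^\ast$ and
$\varphi(I^\ast)\subseteq y\varphi(B^\ast)$. Intersecting over $y$, we get
$\varphi(I^\ast)\subseteq\varphi(I)^{\ast_\varphi}$.

For the second component, let $x\in(IT)^{\astT}\subseteq T\cap(IT)^\ast$. By
\eqref{emstar},
\[
x=ex+mx\in IT+I^\ast\subseteq I^\ast T.
\]
Conversely, let $z\in(T:IT)$. Then $ze\in T$ and
$zmI\subseteq mT\subseteq R$, so by \eqref{rule}
\[
zI^\ast\subseteq zeI^\ast+zmI^\ast\subseteq T+R=T.
\]
Thus $I^\ast\subseteq(T:(T:IT))$. As also $I^\ast\subseteq(IT)^\ast$, we get
$I^\ast T\subseteq(IT)^{\astT}$. The last assertion of (2) follows from the
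injectivity of $\Phi$.

(3) By \eqref{U}, there is $u\in\U(T)$ with $\varphi(us)\in d\,\U(D)$. Take
$r:=us$.
\end{proof}

\begin{theorem}\label{main}
Let $(\square)$ satisfy \eqref{U}, and let $\ast$ be any star operation on
$R$. Then $\al[J]:=[\varphi^{-1}(J)]$ and $\be[H]:=[HT]$ are well-defined
group homomorphisms, and
\[
0\longrightarrow\Cl^{\ast_\varphi}(D)\stackrel{\al}{\longrightarrow}
\Cl^\ast(R)\stackrel{\be}{\longrightarrow}\Cl^{\astT}(T)\longrightarrow 0
\]
is a split exact sequence.
\end{theorem}

\begin{proof}
Define
\[
\theta:\C(R)\to\C(D)\times\C(T),\qquad
[I]\mapsto\bigl([\varphi(I)],[IT]\bigr)\qquad(I=I^\ast\in\I(R)).
\]
By Lemma~\ref{key}(2), both components are classes of star ideals. By
Lemma~\ref{move}(2), they do not depend on the choice of $I$. By
Lemma~\ref{key}(1) and (2), $\theta$ is a surjective homomorphism.

Suppose that $\theta[I]=\theta[I']$. Lemma~\ref{move}(2) gives
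\[
d\varphi(I)=d'\varphi(I'),\qquad sIT=s'I'T
\]
with $d,d'\in D\setminus\{0\}$ and $s,s'\in T\setminus M$. By
Lemma~\ref{key}(3), choose $r,r'$ with $\Phi(rR)=(dD,sT)$ and
$\Phi(r'R)=(d'D,s'T)$. Then $\Phi(rI)=\Phi(r'I')$, so $rI=r'I'$ and
$[I]=[I']$. Hence $\theta$ is an isomorphism. On unit groups it induces, by
Lemma~\ref{move}(1),
\[
\Cl^\ast(R)\ \cong\ \Cl^{\ast_\varphi}(D)\times\Cl^{\astT}(T).
\]

It remains to see that, under this isomorphism, $\al$ is the inclusion of
the first factor and $\be$ is the projection onto the second. Let
$[J]\in\Cl^{\ast_\varphi}(D)$, and take $0\ne d\in D$ with $dJ\subseteq D$.
By \eqref{U}, there is $u\in\U(T)$ with $\varphi(u)D=dD$. Then
$u\varphi^{-1}(J)=\varphi^{-1}(dJ)=\Phi^{-1}(dJ,T)$. Thus $\varphi^{-1}(J)$
is a $\ast$--ideal with class $\theta^{-1}([J],[T])$. Next let
$[H]\in\Cl^\ast(R)$, and write $H=xI$ with $I=I^\ast\in\I(R)$. Then $HT=xIT$
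is a $\astT$--ideal whose class is the second component of $\theta[H]$.
\end{proof}

Restricting to $(\square^+)$ and to operations of finite type, we obtain
\cite[Theorem 2.17]{fp2}. The quasilocal case \cite[Theorem 2.6]{fp2}, which
has a separate proof there, is now a special case as well.

\begin{corollary}
If $T$ is quasilocal, then $\al:\Cl^{\ast_\varphi}(D)\to\Cl^\ast(R)$ is
bijective.
\end{corollary}

\begin{proof}
Here $\U(T)=T\setminus M$, so \eqref{U} holds and $\I(T)=\{T\}$. Hence
$\Cl^{\astT}(T)=0$ by Lemma~\ref{move}(1), and Theorem~\ref{main} applies.
\end{proof}

As usual, $t_A$ denotes the operation of finite type associated to $v_A$.
The first isomorphism below is \cite[Corollary 2.18]{fp2} for diagrams of
type $(\square^+)$. The second involves an operation that need not be of
finite type.

\begin{corollary}
If \eqref{U} holds, then
\[
\Cl^{t_R}(R)\cong\Cl^{t_D}(D)\times\Cl^{(t_R)_T}(T),\qquad
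\Cl^{v_R}(R)\cong\Cl^{v_D}(D)\times\Cl^{(v_R)_T}(T).
\]
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with the equalities $(t_R)_\varphi=t_D$ and
$(v_R)_\varphi=v_D$ of \cite[Proposition 3.7 and Corollary 2.13]{fp1}.
\end{proof}

We end with a complement, not needed above, which shows exactly what
\eqref{U} contributes. When $\ast$ is the identity operation, it is part of
the classical Mayer--Vietoris sequence for units and Picard groups
\cite[Theorem I.3.10]{w}.

\begin{theorem}
Put $W:=\varphi(\U(T))\,\U(D)$. For every diagram $(\square)$ and every star
operation $\ast$ on $R$, there is an exact sequence
\[
0\longrightarrow k^\bullet/W\longrightarrow\Cl^\ast(R)
\stackrel{\theta}{\longrightarrow}
\Cl^{\ast_\varphi}(D)\times\Cl^{\astT}(T)\longrightarrow 0.
\]
\end{theorem}

\begin{proof}
The surjective homomorphism $\theta:\C(R)\to\C(D)\times\C(T)$ was
constructed without \eqref{U}. For $0\neq d\in D$ and $s\in T\setminus M$,
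let $N(d,s):=\Phi^{-1}(dD,sT)$. This is a $\ast$--ideal, multiplicative in
$(d,s)$. It is principal if and only if $\varphi(us)D=dD$ for some
$u\in\U(T)$, that is, if and only if the ratio $\varphi(s)/d$ lies in $W$.
Every element of $k^\bullet$ is such a ratio, and pairs with reciprocal
ratios give mutually inverse classes. Therefore $[N(d,s)]$ is a unit
depending only on $\varphi(s)/d$. This defines a homomorphism
$\delta:k^\bullet\to\Cl^\ast(R)$ with kernel $W$, and $\theta\delta$ is
trivial.

Let $I=I^\ast\in\I(R)$ with $\theta[I]$ trivial. By Lemmas~\ref{move}(2) and
\ref{key}(1), $IN(d,s)=N(d',s')$ for suitable $d,d',s,s'$, so
$[I]\in\delta(k^\bullet)$. Thus the fibre of $\theta$ over the identity is
$\delta(k^\bullet)$. Finally, lift a unit of $\C(D)\times\C(T)$ and its
inverse to $c,c'\in\C(R)$. Then $cc'\in\delta(k^\bullet)$, so $c$ is a unit.
Hence $\theta$ is surjective on class groups.
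\end{proof}

\end{document}
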